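\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Fone}{F^{1}}
\newcommand{\PA}{\mathrm{PA}_2}
\newcommand{\PAone}{\mathrm{PA}_2^{1}}
\newcommand{\Nat}{\mathit{Nat}}
\newcommand{\Rec}{\mathit{Rec}}
\newcommand{\Pred}{\mathit{Pred}}
\newcommand{\Cex}{\mathit{Cex}}
\newcommand{\Tab}{\mathit{Tab}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Level}{\mathit{Level}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\pole}{\bot\!\!\!\bot}
\newcommand{\sem}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}
\title{System F with one parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that the types that can be written with two variables suffice to
represent, in System F, all the provably total functions of second-order
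arithmetic.
\end{abstract}

System F represents exactly the functions that second-order arithmetic
proves total \cite{GLT}. Its normalization theorem is therefore out of
reach of that theory, and it is natural to ask which types are
responsible for this strength.

One answer involves the \emph{parameters} of a quantified type
$\forall X~T$, that is, its free variables. When there are none, the
quantifier can be interpreted without ranging over all reducibility
candidates. The restriction goes back to Takeuti \cite{Takeuti58}.
Altenkirch and Coquand \cite{AC} gave an arithmetical analysis of its
first level, and Aehlig \cite{Aehlig05,Aehlig08} showed that the whole
parameter-free fragment has the strength of finitely iterated inductive
definitions, far below that of second-order arithmetic. Akiyoshi and
Terui \cite{AT,Terui} extended the analysis to strong normalization and
cut elimination. These methods need the quantified types to be closed.
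This leaves the question of what happens with a bounded number of
parameters and, first of all, with a single one. As far as we know, the
strength of the one-parameter fragment has not been determined.

We prove here that one parameter already gives the full strength of
System F. This holds even if every type must be written with two
variables, and variables may be instantiated only by types with at most
one free variable. As the closed types written with one variable are the
parameter-free ones, the number two is optimal.

The obvious attempt is to merge several sets into one by a pairing
function. But the statement that two sets can be merged has a quantifier
with two parameters, and we shall see that it is not provable with one.
We work instead with particular sets, called \emph{levels}, that never
need to be merged: of any two levels, one contains the other as a column.
Quantification over levels can thus be expressed with one parameter, and
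a countable family of levels yields a model of any finite part of
second-order arithmetic.

Levels are a simplified form of the stages of the ramified analytic
hierarchy \cite{BHP}, and the argument that there are enough of them is a
variant of G\"odel's condensation argument \cite{Godel}. The closest
earlier use of these ideas is Friedman's theorem that forbidding free set
variables in the comprehension scheme does not lower the consistency
strength of second-order arithmetic \cite{Friedman81}. That restriction
leaves the inner quantifiers of a formula with arbitrarily many
parameters, whereas ours applies to every quantifier. The passage from
proofs to terms uses standard techniques of Friedman, Leivant and Krivine
\cite{Friedman78,Leivant,Krivine}.

\section{System F}

\subsection{Counting parameters}

We use System F in Church style. Its types are $X$, $T \to T'$ and
$\forall X~T$, and its terms are $x$, $\lambda x{:}T~t$, $(t~u)$,
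$\Lambda X~t$ and $(t~T)$. We omit the type of a bound variable when it
can be inferred. Reduction is confluent, strongly normalizing and
preserves types \cite{GLT}.

\begin{definition}[Narrow and unary types]
A type is \emph{narrow} if it has at most two free variables and each of
its subtypes of the form $\forall X~T$ has at most one free variable. It
is \emph{unary} if it is narrow and has at most one free variable.
\end{definition}

Up to renaming, the narrow types are those that can be written with two
variable names. For instance
$\forall X~(X \to \forall Y~(X \to Y \to \forall X~(Y \to X)))$ is
narrow.

\begin{definition}[The system $\Fone$]
A typing derivation of System F belongs to $\Fone$ if each type occurring
in it is narrow and, in each type application $(t~T)$, the type $T$ is
unary.
\end{definition}

\begin{proposition}
\label{subject}
Typability in $\Fone$ is preserved by reduction and by the substitution
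of a unary type for a type variable.
\end{proposition}

\begin{proof}
Substituting a unary type for a variable does not increase the number of
free variables of any subtype. Hence it maps narrow types to narrow types
and unary types to unary types. The usual proof of subject reduction
performs no other operation on types.
\qed
\end{proof}

\subsection{Representing functions}

Let $\Nat = \forall X~(X \to (X \to X) \to X)$. The closed normal terms of
this type are the numerals
$\overline{n} = \Lambda X~\lambda z~\lambda s~(s^n~z)$. A closed term $t$
of type $\Nat \to \Nat$ \emph{represents} a function $f$ if
$(t~\overline{m}) =_\beta \overline{f(m)}$ for all $m$, and similarly with
several arguments.

\begin{proposition}
\label{rec}
For each unary type $T$ there is in $\Fone$ a term $\Rec_T$ of type
$T \to (\Nat \to T \to T) \to \Nat \to T$ such that
\[(\Rec_T~a~g~\overline{0}) =_\beta a \qquad\qquad
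(\Rec_T~a~g~\overline{n+1}) =_\beta
(g~\overline{n}~(\Rec_T~a~g~\overline{n}))\]
Every primitive recursive function is represented in $\Fone$.
\end{proposition}

\begin{proof}
The usual successor and the usual predecessor $\Pred$ belong to $\Fone$:
the latter iterates on pairs of numerals, whose type
$\forall X~((\Nat \to \Nat \to X) \to X)$ is closed. We take
\[\Rec_T = \lambda a~\lambda g~\lambda n~
\bigl(n~(\Nat \to T)~(\lambda m~a)~
(\lambda h~\lambda m~(g~(\Pred~m)~(h~(\Pred~m))))~n\bigr)\]
All the types involved are unary. Primitive recursion is obtained with
$\Rec_{\Nat}$.
\qed
\end{proof}

\section{Arithmetic with one parameter}

\subsection{The theories $\PA$ and $\PAone$}

We present second-order arithmetic in classical predicate logic, with a
sort for numbers and a sort for classes of numbers. There is a symbol for
each primitive recursive function. The only terms of the class sort are
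variables. Formulas are built from $a = b$, $a \in X$ and $\bot$ with
$\imp$ and the two universal quantifiers, and the other connectives and
quantifiers are abbreviations. We write $X = Y$ for
$\forall x~(x \in X \Leftrightarrow x \in Y)$. Every formula respects this
equality.

A formula is \emph{arithmetical} if it has no class quantifier. It is
\emph{narrow} if it has at most two free class variables and each of its
subformulas $\forall X~A$ has at most one free class variable. It is
\emph{unary} if, in addition, it has at most one free class variable.
Number variables are never counted.

\begin{definition}[$\PA$ and $\PAone$]
The axioms of $\PA$ are the universal closures of
\begin{itemize}
\item $x = x$, and $x = y \imp A(x) \imp A(y)$ for $A$ atomic,
\item $\neg\, S(x) = 0$ and the defining equations of the function symbols,
\item $0 \in X \imp \forall x~(x \in X \imp S(x) \in X) \imp
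\forall x~x \in X$,
\item $\exists X~\forall x~(x \in X \Leftrightarrow P)$, where $X$ is not
free in $P$.
\end{itemize}
The theory $\PAone$ is obtained by restricting the last scheme, called
\emph{comprehension}, to unary formulas $P$.
\end{definition}

All the axioms of $\PAone$ are narrow. Its logic is not restricted, so
arbitrary formulas may be used in proofs.

A function $f$ is \emph{provably total} in $\PA$ if there are primitive
recursive functions $\kappa$ and $\rho$ such that $\PA$ proves
$\forall x~\exists y~\kappa(x,y) = 0$, and $f(m) = \rho(n)$ whenever
$\kappa(m,n) = 0$. By Kleene's normal form theorem, this is the usual
notion.

\begin{theorem}[Girard] \cite{GLT}
\label{girard}
A function is represented in System F if and only if it is provably total
in $\PA$.
\end{theorem}

\subsection{Pairing and induction}

The next proposition is not used later. It explains why the parameters
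cannot simply be merged.

\begin{proposition}
The theory $\PAone$ does not prove
\[\forall Y~\forall Z~\exists X~\forall x~
((2x \in X \Leftrightarrow x \in Y) \wedge
(2x+1 \in X \Leftrightarrow x \in Z))\]
\end{proposition}

\begin{proof}
Unprovability is an arithmetical statement, so we may assume, by forcing,
that there are at least $\aleph_2$ sets of integers. For each unary
formula and all values of its parameters, consider the set that it defines
in the standard model. If the formula is false and has the form
$\forall X~A$, choose also a counterexample. This gives countably many
operations on sets, each with at most one argument. Let $C(Y)$ be the
closure of $\{Y\}$ under these operations.

By induction on formulas, a narrow formula with parameters in
$C(Y) \cup C(Z)$ has the same truth value in this union as in the standard
model, since each quantified subformula has at most one class parameter.
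Thus $C(Y) \cup C(Z)$ is a model of $\PAone$.

We conclude with Sierpi\'nski's free set argument. The sets computable
from a member of $C(Y)$ form a countable collection $D(Y)$. Take
$\aleph_1$ distinct sets $Y_\alpha$, then a set $Z$ in no $D(Y_\alpha)$,
then an $\alpha$ such that $Y_\alpha \notin D(Z)$. No member of
$C(Y_\alpha) \cup C(Z)$ computes both $Y_\alpha$ and $Z$.
\qed
\end{proof}

Although two classes cannot be combined, one can reason by induction about
both at once.

\begin{proposition}
\label{induction}
The theory $\PAone$ proves the induction principle for every narrow
formula.
\end{proposition}

\begin{proof}
Let the free class variables of $A(x)$ be among $Y$ and $Z$. The formula
\[\forall Y~\forall Z~
\bigl(A(0) \imp \forall y~(A(y) \imp A(S(y))) \imp A(x)\bigr)\]
is unary. The class it defines contains $0$ and is closed under successor,
hence it contains every number.
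\qed
\end{proof}

\section{A conservativity result for arithmetic}

We now prove that $\PA$ and $\PAone$ have the same arithmetical theorems.
Throughout this section we fix finitely many instances of the
comprehension scheme of $\PA$,
\[C_j \;=\; \exists X~\forall x~(x \in X \Leftrightarrow P_j)\]
with their parameters left free. All the propositions of the section are
proved \emph{in} $\PAone$.

\subsection{Records}

We use a primitive recursive bijective pairing $\pair{x,y}$ and a
bijective coding of finite sequences by numbers. We write $\varepsilon$
for the empty sequence, $|s|$ for the length of $s$, $s_k$ for its entry
of index $k$, starting from $0$, and $s * p$ for $s$ extended with $p$.

\begin{definition}[Columns, predecessors and parts]
The \emph{columns} of a class $H$ are the classes
$(H)_e = \{x \mid \pair{e,x} \in H\}$. We write $H_s$ for
$(H)_{\pair{0,s}}$.
\begin{itemize}
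\item $K$ is a \emph{predecessor} of $H$, written $K \prec H$, if
$H \neq \emptyset$ and $K = H_s$ for some $s$.
\item $K$ is a \emph{part} of $H$, written $K \preceq H$, if $K = H$ or
$K \prec H$.
\end{itemize}
The parts of $H$ are listed by $H[0] = H$ and $H[s+1] = H_s$.
\end{definition}

The class $\emptyset$, the columns and the parts exist by comprehension.
The formula $a \in H[i]$ can be written $g(i,a) \in H$ with $g$ primitive
recursive. Hence a quantifier over the parts, or over the predecessors, of
a class is a number quantifier.

A \emph{collection} $\cA$ of classes is given by a formula, and $A^{\cA}$
is the formula $A$ with its class quantifiers relativized to $\cA$. We
write $\cA_H$ for the collection of the predecessors of $H$.

The classes of our model will be the columns of the members of a
collection. To speak about them, we associate a new number variable $e_X$
to each class variable $X$ and define a translation by
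\[(a \in X)^\circ = \pair{e_X,a} \in X \qquad\qquad
(\forall X~A)^\circ = \forall X~\forall e_X~A^\circ\]
It leaves equations and $\bot$ unchanged and commutes with $\imp$ and
number quantifiers. Let $\Delta$ be the finite set of the subformulas of
the formulas $C_j^\circ$ and of $\forall W~\neg\, W = Y$. It contains the
formulas $P_j^\circ$.

\begin{definition}[The formulas $\Cex$, $\Tab$ and $\Next$]
\begin{itemize}
\item $\Cex(p,K,W)$ says the following. The number $p$ codes a formula
$\forall W~A$ of $\Delta$, an index $i$ for each of its free class
variables and a value for each of its free number variables, and $A$ fails
at $W$ for the classes $K[i]$ and these values. We then call $W$ a
\emph{counterexample to $p$ at $K$}.
\item $\Tab(q,K,x)$ says the following. The number $q$ codes one of the
formulas $P_j^\circ$, an index $i$ for each of its free class variables
and a value for each of its free number variables other than $x$, and
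$P_j^\circ$ holds of $x$ for the classes $K[i]$ and these values.
\item $\Next(p,K,W)$ is the disjunction of
\[\Cex(p,K,W) \wedge \forall W'~(W' \prec W \imp \neg \Cex(p,K,W'))\]
and
\[W = \emptyset \wedge \forall W'~\neg \Cex(p,K,W')\]
\end{itemize}
\end{definition}

As $\Delta$ is finite, $\Cex$ and $\Tab$ are finite disjunctions and no
truth predicate is involved. These formulas need not be narrow. If any two
members of $\cA$ are equal or related by $\prec$, then for given $p$ and
$K$ there is at most one $W$ in $\cA$ such that $\Next^{\cA}(p,K,W)$.

\begin{definition}[Record]
\label{record}
A class $H$ is a \emph{record} of a collection $\cA$ if
\begin{enumerate}
\item every $H_s$ belongs to $\cA$, $H_\varepsilon = \emptyset$, and
$\Next^{\cA}(p,H_s,H_{s*p})$ for all $s$ and $p$,
\item $(H)_{\pair{1,\pair{s,q}}} = \{x \mid \Tab^{\cA}(q,H_s,x)\}$ for all
$s$ and $q$,
\item $(H)_{\pair{c,e}}$ contains every number whenever $c \geq 2$.
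\end{enumerate}
\end{definition}

Thus a record lists the classes obtained from $\emptyset$ by repeatedly
taking least counterexamples, together with the sets that the formulas
$P_j^\circ$ define from them. By the last condition, a record is not
empty.

\subsection{Levels}

\begin{definition}[Level]
A class $H$ is a \emph{level} if
\begin{itemize}
\item[(a)] every predecessor of a part of $H$ is a part of $H$, the
relation $\prec$ is transitive on the parts of $H$, and any two parts of
$H$ are equal or related by $\prec$,
\item[(b)] every non-empty part $K$ of $H$ is a record of $\cA_K$,
\item[(c)] every non-empty class $X$ has an element $i$ such that no
$j \in X$ satisfies $H[j] \prec H[i]$.
\end{itemize}
We write $\Level(H)$ for this formula and $\cL$ for the collection of all
levels.
\end{definition}

Conditions (a) and (b) are arithmetical in $H$, because all their
quantifiers, including those in $\Next^{\cA_K}$ and $\Tab^{\cA_K}$, range
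over parts, predecessors or numbers. Condition (c) has one class
quantifier, whose parameter is $H$. Hence $\Level(H)$ is unary. The empty
class is a level.

Condition (c) can be applied to a property that mentions a second class,
although this property need not define a class.

\begin{proposition}
\label{minimal}
Let $A(i)$ be a narrow formula whose free class variables are among $H$
and $Y$. If $H$ is a level and $A(i)$ holds for some $i$, then $A(i)$
holds for some $i$ such that no $j$ satisfies both $A(j)$ and
$H[j] \prec H[i]$.
\end{proposition}

\begin{proof}
Let $B$ be the formula
$\forall i~(A(i) \imp \exists j~(A(j) \wedge H[j] \prec H[i]))$. The
formula $\exists Y~(B \wedge A(i))$ is unary, so it defines a class $X$.
For each $i \in X$ there is a $j \in X$ such that $H[j] \prec H[i]$, with
the same witness $Y$. By (c), $X$ is empty. Therefore, for every $Y$, if
$B$ holds then no $i$ satisfies $A(i)$.
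\qed
\end{proof}

\begin{proposition}
\label{parts}
Every part of a level is a level.
\end{proposition}

\begin{proof}
Let $K = H[k]$. The parts of $K$ are parts of $H$, so $K$ inherits (a) and
(b). For (c), let $X$ be non-empty. The formula
$\exists j~(j \in X \wedge H[k][j] = H[i])$ is arithmetical in $H$ and
$X$, and holds for some $i$. Take $i$ as in Proposition \ref{minimal} and
a corresponding $j \in X$. If $j' \in X$ and $K[j'] \prec K[j]$, then
$K[j']$ is some $H[i']$, which contradicts the choice of $i$.
\qed
\end{proof}

\begin{proposition}
\label{ext}
Two levels that have the same predecessors are equal.
\end{proposition}

\begin{proof}
Only $\emptyset$ has no predecessor, so we may assume that the two levels
$H$ and $H'$ are non-empty. By (b) they are records of the same collection
$\cA$, and by (a) the formula $\Next^{\cA}$ determines its last argument.
We get $H_s = H'_s$ by induction on the length of $s$. This induction is
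allowed by Proposition \ref{induction}, as the statement is arithmetical
in $H$ and $H'$. Conditions 2 and 3 of Definition \ref{record} then show
that all the other columns agree.
\qed
\end{proof}

\begin{proposition}
\label{compare}
If $H$ and $H'$ are levels, then $H \preceq H'$ or $H' \preceq H$.
\end{proposition}

\begin{proof}
Assume that neither holds. By Proposition \ref{minimal}, there is a part
$K$ of $H$ that is $\prec$-minimal among those that are not parts of $H'$.
Likewise there is a part $K'$ of $H'$ that is minimal among those that are
not parts of $H$.

Let $L \prec K$. Then $L$ is a part of $H$ and, by minimality, a part of
$H'$. So it is comparable with $K'$. If $K' \preceq L$, then $K'$ is a
part of $H$, which is false. Hence $L \prec K'$. By symmetry, $K$ and $K'$
have the same predecessors. By Propositions \ref{parts} and \ref{ext} they
are equal, so $K$ is a part of $H'$, a contradiction.
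\qed
\end{proof}

The relation $\prec$ is transitive on $\cL$ by (a), and irreflexive by (c)
applied to $\{0\}$. It is therefore a strict linear order on $\cL$, and
the parts of a level form an initial segment of this order.

\subsection{Quantifying over levels}

Finitely many levels are all parts of the largest of them. This replaces
pairing.

\begin{proposition}
\label{dagger}
For each formula $A$ whose free class variables are among
$Y_1,\dots,Y_n$, there is a unary formula $A^\dagger(H,i_1,\dots,i_n)$
such that, for every level $H$,
\[A^\dagger(H,i_1,\dots,i_n) \;\Leftrightarrow\;
A^{\cL}(H[i_1],\dots,H[i_n])\]
\end{proposition}

\begin{proof}
By induction on $A$. The formula $a \in Y_l$ is translated to
$a \in H[i_l]$, equations and $\bot$ are unchanged, and the translation
commutes with $\imp$ and number quantifiers. For $(\forall W~A)^\dagger$
we take
\[\forall H'~\forall i'_1 \dots \forall i'_n~\forall j~
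\Bigl(\Level(H') \wedge \bigwedge_{l=1}^{n} H'[i'_l] = H[i_l]
\;\imp\; A^\dagger(H',i'_1,\dots,i'_n,j)\Bigr)\]
The outer quantifier has no parameter other than $H$. The other class
quantifiers occur in $\Level(H')$ and in $A^\dagger(H',\dots)$, which are
unary. So the formula is unary.

If $A^{\cL}$ holds for all levels $W$, then this formula holds, because
$H'[j]$ is a level. Conversely, assume the formula and let $W$ be a level.
We instantiate $H'$ by the larger of $H$ and $W$. Its parts include $W$
and all the $H[i_l]$, and the induction hypothesis gives $A^{\cL}$ at $W$.
\qed
\end{proof}

\subsection{The record of all levels}

\begin{proposition}
\label{star}
The collection $\cL$ has a record $H^*$, defined by a narrow formula with
no free class variable.
\end{proposition}

\begin{proof}
Let $\Run(H,v,s)$ say that $H$ is a level, $|v| = |s|+1$,
$H[v_0] = \emptyset$, and
\[\Next^{\cL}(s_k,H[v_k],H[v_{k+1}]) \quad \mbox{for all } k < |s|\]
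By Proposition \ref{dagger}, we may take this formula to be unary. We call
$H[v_{|s|}]$ the \emph{result} of the run.

Two runs for the same $s$ have the same result. Indeed, if $\Run(H,v,s)$
and $\Run(H',v',s)$, then $H[v_k] = H'[v'_k]$ by induction on $k$. This
statement is arithmetical in $H$ and $H'$, and $\Next^{\cL}$ determines
its last argument.

We prove next, by induction on the length of $s$, that
$\exists H~\exists v~\Run(H,v,s)$. For the empty sequence we take
$H = \emptyset$. Assume $\Run(H,v,s)$, with result $K$, and consider
$s * p$. If no level $W$ satisfies $\Cex^{\cL}(p,K,W)$, we extend $v$ with
$v_0$. Otherwise let $W$ be such a level and let $H'$ be the larger of $H$
and $W$. Each $H[v_k]$ is a part of $H'$. By an induction on a formula
arithmetical in $H$ and $H'$, there is a sequence $v'$ of length $|s|+1$
such that $H'[v'_k] = H[v_k]$ for all $k \leq |s|$. By Proposition
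\ref{dagger}, the formula
\[\Cex^{\cL}(p,H'[v'_{|s|}],H'[j])\]
is equivalent to a unary one, and it holds for some $j$. Take $j$ as in
Proposition \ref{minimal}. Since the predecessors of $H'[j]$ are parts of
$H'$, we have $\Next^{\cL}(p,K,H'[j])$, that is, $\Run(H',v'*j,s*p)$.

We can now define $H^*$ column by column:
\begin{itemize}
\item $x \in H^*_s$ if and only if
$\exists H~\exists v~(\Run(H,v,s) \wedge x \in H[v_{|s|}])$,
\item $x \in (H^*)_{\pair{1,\pair{s,q}}}$ if and only if
$\exists H~\exists v~(\Run(H,v,s) \wedge \Tab^{\cL}(q,H[v_{|s|}],x))$,
\item the other columns contain every number.
\end{itemize}
By Proposition \ref{dagger}, this definition can be written as a narrow
formula with no free class variable, so $H^*$ exists. The class $H^*_s$ is
the result of the runs for $s$, and a run for $s * p$ restricts to a run
for $s$. Hence $H^*$ is a record of $\cL$.
\qed
\end{proof}

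From now on, $\cA$ is the collection of the predecessors $H^*_s$ of $H^*$.
It is included in $\cL$ and contains $\emptyset$.

\begin{proposition}
\label{elementary}
Every part of a member of $\cA$ belongs to $\cA$. For every formula $A$ of
$\Delta$, with its class parameters in $\cA$, we have
$A^{\cA} \Leftrightarrow A^{\cL}$.
\end{proposition}

\begin{proof}
Let $p$ code the formula $\forall W~\neg\, W = Y$, with the index $i$ for
$Y$. The only counterexample to $p$ at $H^*_s$ is the level $H^*_s[i]$.
Hence $H^*_s[i] = H^*_{s*p}$, which proves the first statement.

The second is proved by induction on $A$, and the only case to consider is
that of a formula $\forall W~A$. If it holds in $\cL$, it holds in $\cA$
by the induction hypothesis. Assume that it fails in $\cL$. Its class
parameters are parts of the largest of them, which is some $H^*_s$ (if
there are none, we take $s = \varepsilon$). Let $p$ code the formula,
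indices for these parts and the values of the number parameters. Then
$A^{\cL}$ fails at $H^*_{s*p}$, which belongs to $\cA$. By the induction
hypothesis, $A^{\cA}$ fails there too.
\qed
\end{proof}

\begin{proposition}
\label{starlevel}
The class $H^*$ is a level.
\end{proposition}

\begin{proof}
The parts of $H^*$ are $H^*$ itself and the members of $\cA$.

(a) A predecessor of a part of $H^*$ belongs to $\cA$, by Proposition
\ref{elementary}. Consider parts $K'' \prec K' \prec K$. We have
$K'' \prec K$ because $K''$ is in $\cA$, if $K = H^*$, and because $K$ is
a level otherwise. Two members of $\cA$ are comparable by Proposition
\ref{compare}, and each is a predecessor of $H^*$.

(b) The members of $\cA$ are levels, so it remains to check that $H^*$ is
a record of $\cA$. By Proposition \ref{elementary}, $\Cex^{\cA}$ and
$\Cex^{\cL}$ agree on members of $\cA$, and so do $\Tab^{\cA}$ and
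$\Tab^{\cL}$. As $\cA$ is included in $\cL$, the property
$\Next^{\cL}(p,H^*_s,H^*_{s*p})$ implies $\Next^{\cA}(p,H^*_s,H^*_{s*p})$.
The three conditions of Definition \ref{record} follow.

(c) Let $X$ be non-empty. If no $H^*[i]$ with $i \in X$ belongs to $\cA$,
any element of $X$ will do. Otherwise let $K$ be such a class, which is a
level. Consider the formula
\[\exists i~(i \in X \wedge H^*[i] = K[j])\]
When $H^*$ is replaced by its definition, this is a narrow formula in $K$
and $X$, and it holds for $j = 0$. Take $j$ as in Proposition
\ref{minimal}, applied to the level $K$, and a corresponding $i \in X$. If
$i' \in X$ and $H^*[i'] \prec H^*[i]$, then $H^*[i']$ is a part of $K$,
which contradicts the choice of $j$.
\qed
\end{proof}

\subsection{An interpretation of $\PA$}

\begin{theorem}[Conservativity]
\label{conservative}
Every arithmetical sentence provable in $\PA$ is provable in $\PAone$.
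\end{theorem}

\begin{proof}
Take for the $C_j$ the instances of comprehension used in the proof. We
interpret each formula $A$ by $(A^\circ)^{\cA}$. Numbers keep their
meaning, and classes range over the columns of the members of the
non-empty collection $\cA$. This interpretation preserves logical
consequence and leaves arithmetical sentences unchanged. Since these
columns are classes, the equality axioms and the induction axiom hold.

It remains to check $(C_j^\circ)^{\cA}$ for class parameters in $\cA$.
These parameters are parts of some $H^*_s$. Let $q$ code $P_j^\circ$,
indices for these parts and the values of the number parameters, and let
$e = \pair{1,\pair{s,q}}$. As $H^*$ is a record of $\cL$, we have
\[\forall x~\bigl(\pair{e,x} \in H^* \Leftrightarrow
(P_j^\circ)^{\cL}\bigr)\]
By Proposition \ref{starlevel}, $H^*$ belongs to $\cL$. Thus $H^*$ and $e$
witness $(C_j^\circ)^{\cL}$. The formula $C_j^\circ$ is in $\Delta$, so
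Proposition \ref{elementary} gives $(C_j^\circ)^{\cA}$.
\qed
\end{proof}

\section{From proofs to terms}

\subsection{Narrow proofs}

We use natural deduction with the rules for $\imp$ and the two universal
quantifiers, and the rule that infers $A$ from $\neg\neg A$. A proof is
\emph{narrow} if all its formulas are.

\begin{proposition}
\label{narrowproof}
Every narrow sentence provable in $\PAone$ has a narrow proof from the
axioms of $\PAone$.
\end{proposition}

\begin{proof}
By Gentzen's theorem for many-sorted predicate logic, the sentence has a
cut-free sequent derivation from finitely many axioms. Each formula of
this derivation is obtained from a subformula of an axiom, or of the
conclusion, by substituting terms for number variables and class variables
for class variables. It is therefore narrow. We translate the derivation
to natural deduction in the usual way, moving the formulas on the right of
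each sequent to the left under a negation. This introduces only $\bot$ and
negations or double negations of formulas already present.
\qed
\end{proof}

\subsection{Realizability}

We associate a type to each formula, using class variables as type
variables. Falsity is read as the type of results, as in Friedman's
translation \cite{Friedman78}. First-order terms are erased, and equations
are treated as in Krivine's realizability \cite{Krivine}.

\begin{definition}[Type of a formula]
\[\begin{array}{rclcrcl}
|\bot| &=& \Nat &\qquad& |A \imp B| &=& |A| \to |B|\\
|a = b| &=& \Nat \to \Nat && |\forall x~A| &=& \Nat \to |A|\\
|a \in X| &=& X \to \Nat && |\forall X~A| &=& \forall X~|A|
\end{array}\]
\end{definition}

As $\Nat$ is closed, the type of a narrow formula is narrow and that of a
unary formula is unary.

Let $\mathbb{T}$ be the set of pure $\lambda$-terms. We keep the same
notation for a typed term and for the pure term obtained by erasing its
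types. A subset of $\mathbb{T}$ is \emph{saturated} if it is closed under
$=_\beta$. For saturated sets $R$ and $R'$, we write $R \to R'$ for the
saturated set of the terms $r$ such that $(r~r') \in R'$ for all
$r' \in R$.

\begin{definition}[Realizers]
Let $\pole$ be a saturated set. An \emph{assignment} $\phi$ maps number
variables to integers, and class variables to functions from integers to
saturated sets. Writing $\phi(a)$ for the value of the term $a$, we let
\begin{eqnarray*}
\sem{\bot}{\phi} &=& \pole\\
\sem{a = b}{\phi} &=& \pole \to \pole \mbox{ if } \phi(a) = \phi(b),
\mbox{ and } \mathbb{T} \to \pole \mbox{ otherwise}\\
\sem{a \in X}{\phi} &=& \phi(X)(\phi(a)) \to \pole\\
\sem{A \imp B}{\phi} &=& \sem{A}{\phi} \to \sem{B}{\phi}\\
\sem{\forall x~A}{\phi} &=& \{r \mid (r~\overline{n}) \in
\sem{A}{\phi,n/x} \mbox{ for all } n\}\\
\sem{\forall X~A}{\phi} &=& \textstyle\bigcap_{\xi} \sem{A}{\phi,\xi/X}
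\end{eqnarray*}
\end{definition}

Consider a sequent $A_1,\dots,A_l \vdash B$ of narrow formulas, with free
number variables $x_1,\dots,x_k$. We say that it is \emph{realized} by a
term $t$ if
\[x_1:\Nat,\dots,x_k:\Nat,~\alpha_1:|A_1|,\dots,\alpha_l:|A_l|
\;\vdash\; t : |B|\]
is derivable in $\Fone$ and, for all $\pole$, all $\phi$ and all
$r_i \in \sem{A_i}{\phi}$, replacing each $x_j$ by $\overline{\phi(x_j)}$
and each $\alpha_i$ by $r_i$ in $t$ gives an element of $\sem{B}{\phi}$. A
formula $B$ is realized if the sequent $\vdash B$ is.

\begin{proposition}
\label{stable}
For every narrow formula $A$, the formula $\neg\neg A \imp A$ is realized
by a term $d_A$ with no free term variable.
\end{proposition}

\begin{proof}
By induction on $A$. We take $d_\bot = \lambda k~(k~\lambda z~z)$. The
realizers of an equation or of a formula $a \in X$ form a set
$R \to \pole$, and we take $\lambda k~\lambda c~(k~\lambda f~(f~c))$. For
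$B \imp C$ and for $\forall x~C$ we take
\[\lambda k~\lambda b~(d_C~\lambda h~(k~\lambda f~(h~(f~b))))\]
and for $\forall X~C$ we take
\[\lambda k~\Lambda X~(d_C~\lambda h~(k~\lambda f~(h~(f~X))))\]
The new types that occur are those of $A$, of its immediate subformulas
and of negations of these. The only new type application is to a variable.
\qed
\end{proof}

\begin{proposition}
\label{adequacy}
Every sequent that has a narrow proof is realized.
\end{proposition}

\begin{proof}
By induction on the proof. The rules for $\imp$ give abstraction and
application. The introduction of $\forall x$ gives an abstraction over
$x:\Nat$. Its elimination with a term $a$ gives an application to the
$\lambda$-term that computes $a$, provided by Proposition \ref{rec}. Once
its variables are replaced by numerals, this term is $\beta$-equal to the
numeral of the value of $a$, which is enough as realizers form saturated
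sets. The rules for $\forall X$ give type abstraction and application to a
type variable. The classical rule is handled by Proposition \ref{stable}.
A number variable that is free in a premise but not in the conclusion, and
is not bound by the rule, is replaced by $\overline{0}$.
\qed
\end{proof}

\begin{proposition}
\label{axioms}
Every axiom of $\PAone$ is realized.
\end{proposition}

\begin{proof}
It is enough to realize the axioms before taking their universal closure.
\begin{itemize}
\item The axiom $x = x$ and the defining equations are true equations,
realized by $\lambda z~z$.

\item The axiom $\neg\, S(x) = 0$ is realized by
$\lambda e~(e~\overline{0})$, since $e$ is in $\mathbb{T} \to \pole$.

\item The axiom $x = y \imp A(x) \imp A(y)$ is realized by
$\lambda e~\lambda f~\lambda c~(e~(f~c))$. If $\phi(x) = \phi(y)$, then
$(f~c)$ is in $\pole$ and $e$ is in $\pole \to \pole$. Otherwise $e$ is in
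$\mathbb{T} \to \pole$.

\item The induction axiom is realized by $\Rec_{X \to \Nat}$, by the
equations of Proposition \ref{rec} and an induction on the last argument.

\item A comprehension axiom has the form $\neg\forall X~\neg E$, where $E$
is the formula $\forall x~(x \in X \Leftrightarrow P)$ and $P$ is unary.
The formula $E' = \forall x~(\neg\neg P \Leftrightarrow P)$ has a narrow
proof, so it is realized by a term $w$. Let $T$ be the unary type
$|\neg P|$ and, given $\phi$, let $\xi(n) = \sem{\neg P}{\phi,n/x}$.
Substituting $T$ for $X$ in $|E|$ gives $|E'|$, and
$\sem{E}{\phi,\xi/X} = \sem{E'}{\phi}$. Hence $\lambda k~(k~T~w)$ realizes
the axiom.
\qed
\end{itemize}
\end{proof}

\subsection{The functions of $\Fone$}

\begin{theorem}[Representation]
\label{main}
A function is represented in $\Fone$ if and only if it is provably total
in $\PA$. Thus $\Fone$ and System F represent the same functions.
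\end{theorem}

\begin{proof}
One direction follows from Theorem \ref{girard}. For the other, let $f$ be
provably total in $\PA$, with primitive recursive functions $\kappa$ and
$\rho$. Let $t_\kappa$ and $t_\rho$ represent them in $\Fone$. By Theorem
\ref{conservative}, $\PAone$ proves
\[\forall x~\neg\forall y~\neg\,\kappa(x,y) = 0\]
By Propositions \ref{narrowproof}, \ref{adequacy} and \ref{axioms}, this
sentence is realized by a term $t$ of $\Fone$. We may assume that $t$ is
closed, by substituting $\Nat$ for its free type variables (Proposition
\ref{subject}). Let
\[h = \lambda x~\lambda y~\lambda e~
\bigl(t_\kappa~x~y~\Nat~y~\lambda z~(e~\overline{0})\bigr)\]
where $x$, $y$ and $z$ have type $\Nat$ and $e$ has type $\Nat \to \Nat$.

Fix $m$, and let $\pole$ be the set of the pure terms that are
$\beta$-equal to a numeral $\overline{n}$ with $\kappa(m,n) = 0$. We check
that $(h~\overline{m})$ is a realizer of
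$\forall y~\neg\,\kappa(x,y) = 0$ when $x$ has the value $m$. Let $n$ be
an integer and $e$ a realizer of $\kappa(m,n) = 0$. If this equation is
true, $(h~\overline{m}~\overline{n}~e)$ is $\beta$-equal to
$\overline{n}$, which is in $\pole$. If it is false, this term is
$\beta$-equal to $(e~\overline{0})$, which is in $\pole$ because $e$ is in
$\mathbb{T} \to \pole$.

It follows that the erasure of $(t~\overline{m}~(h~\overline{m}))$ is in
$\pole$. This typed term is closed and has type $\Nat$, so it reduces to a
numeral $\overline{n}$. By confluence of the pure $\lambda$-calculus,
$\kappa(m,n) = 0$, hence $\rho(n) = f(m)$. Therefore
$\lambda x~(t_\rho~(t~x~(h~x)))$ represents $f$.
\qed
\end{proof}

\begin{remark}
The theorem holds for every system between $\Fone$ and System F. In
particular, the fragments that allow at most $k$ parameters under each
quantifier represent the same functions for all $k \geq 1$, while the case
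$k = 0$ is the weaker fragment of \cite{Aehlig08}.
\end{remark}

\begin{remark}
As in the parameter-free fragment, the restriction applies to each type
separately. Different types of the same context may have different free
variables. We do not know whether the theorem still holds when a whole
derivation must be written with two type variable names.
\end{remark}

\section{Application to normalization}

Each level of the parameter-free fragment has a normalization proof in a
theory of finitely iterated inductive definitions \cite{AT}. No proof of
this kind exists once a parameter is allowed.

\begin{proposition}
The theory $\PA$ does not prove that every term of $\Fone$ has a normal
form.
\end{proposition}

\begin{proof}
Let $t_0, t_1, \dots$ be a primitive recursive enumeration of the closed
terms of type $\Nat \to \Nat$ in $\Fone$, given with their derivations.
Let $f(m)$ be the successor of the integer whose numeral is the normal
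form of $(t_m~\overline{m})$. The theory $\PA$ proves that reduction
preserves types and that the closed normal terms of type $\Nat$ are
numerals. If it proved normalization for $\Fone$, the function $f$ would
be provably total. By Theorem \ref{main} it would be represented by some
$t_m$, and we would have $f(m) = f(m) + 1$.
\qed
\end{proof}

\end{document}
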